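\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\k}{\kappa}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\call}{\mathcal L}
\newcommand{\caln}{\mathcal N}
\newcommand{\calw}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
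\numberwithin{equation}{section}

\title[Zeta functions of divisors of Mori dream spaces]
{The $p$-adic Riemann hypothesis for the zeta function of divisors of a Mori dream space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $p$-adic Riemann hypothesis of Wan and Haessig for every normal projective variety over a finite field whose Cox ring is finitely generated: the zeros and poles of its zeta function of divisors generate a finite extension of $\Q_p$. This covers toric varieties, flag varieties and del Pezzo surfaces, with any polarization. For class groups of rank greater than one the hypothesis was known only for the quadric surface.
\end{abstract}

\keywords{Zeta function of divisors; $p$-adic Riemann hypothesis; Newton polygons; Cox rings; $q$-difference equations.}
\subjclass[2020]{14G10; 11G25; 11S40; 14C20; 14E30}

\maketitle

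\section{Introduction}
Let $X$ be a normal, geometrically integral projective variety of dimension at least $2$ over a finite field $\F$ with $q$ elements and characteristic $p$, and fix a projective embedding of $X$. The {\em zeta function of divisors} of $X$, introduced by Wan in \cite{Wa}, is
\[ Z(T):=\sum_{D\geq 0}T^{\deg D}=\prod_{P}(1-T^{\deg P})^{-1}\ , \]
where $D$ runs through the effective Weil divisors and $P$ through the prime ones. Unlike the zeta function of a curve, it has radius of convergence zero over $\C$, so it has to be studied over $\C_p$. Let $\G$ be the divisor class group of $X$ and $\G^+$ the monoid of effective classes. For finitely generated $\G^+$ there are four conjectures (the first three come from \cite{Wa}, the last from \cite{WH}; we number them as in \cite{Ha}):
\begin{itemize}
\item[(I)] $Z$ is meromorphic on $\C_p$;
\item[(II)] the order of its pole at $T=1$ is the rank of $\G$;
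\item[(III)] all but finitely many of its zeros and poles are simple;
\item[(IV)] ({\em $p$-adic Riemann hypothesis}) its zeros and poles generate a finite extension of $\Q_p$.
\end{itemize}
Wan proved (II), and all four statements hold when $\G$ has rank one (\cite{Wa} and \cite{WH}). Let $h(\g)$ be the dimension of the Riemann-Roch space of a class $\g$. Haessig \cite{Ha} obtained (I), and the part of (IV) concerning poles, when the functions $n\mapsto h(\g+ng)$ are eventually quasi-polynomial. As for the zeros, to our knowledge the only case of higher rank treated in the literature is the quadric surface (see \cite{WH} and \cite[Section 1]{Ha}).

We shall prove (IV) for a class of varieties of arbitrary dimension and rank. We call $X$ a {\em Mori dream space} if there is a finitely generated group $K$ of Weil divisors, mapping onto $\G$, such that $\bigoplus_{D\in K}H^0(X,\mathcal O(D))$ is a finitely generated algebra (this is the notion of \cite{HK}, without $\Q$-factoriality). Toric varieties, flag varieties, del Pezzo surfaces and their products are examples. Our main result is the following (see Section \ref{SecAppl}).

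\begin{thm}\label{Main}
Let $X$ be a Mori dream space. The number of zeros and poles of $Z$ on a circle $|T|=r$ of $\C_p$, counted with multiplicities, is bounded independently of $r$. Consequently the zeros and poles generate a finite extension of $\Q_p$. Moreover all poles off the unit circle are simple.
\end{thm}

As in \cite{Wa}, counting divisors class by class gives
\begin{equation}\label{EqZ}
(q-1)Z(T)=\Theta(T)-\sum_{\g\in\G^+}T^{\deg\g}\ ,\qquad \Theta(T):=\sum_{\g\in\G^+}q^{h(\g)}T^{\deg\g}\ ,
\end{equation}
and the subtracted series is rational. In Section \ref{SecBasic} we remove fixed components and cut the remaining classes into cells, on which $h$ is a polynomial with strictly log-concave leading form. Concavity places the $p$-adically largest terms of $\Theta$ along finitely many rational rays. However the continuation of $\Theta$ beyond the unit disc (Section \ref{SecCont}) introduces signs, and those terms might cancel to all orders. We exclude this by observing that a complete cancellation is a formal identity, which can be evaluated in the real numbers. There it contradicts the positivity of the original sum (Lemma \ref{Residues} and Proposition \ref{NoCancel}).

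The proof has two cases, according to whether or not two pencils on $X$ add up to a class of Iitaka dimension $2$ (Sections \ref{SecI} and \ref{SecII}). The first also yields a functional equation (see Corollary \ref{Surfaces}).

\begin{prop}
If $X$ is a Mori dream surface, then $\sum_i a_i(T)Z(q^iT)=0$ for finitely many $a_i\in\Q[T]$, not all zero.
\end{prop}

\begin{rem}
Towards (III), Theorem \ref{Main} settles the poles and bounds the multiplicities of the zeros; we do not prove that the zeros are simple. We make no claim about varieties for which $\G^+$ is finitely generated but the Cox ring is not.
\end{rem}

\section{Basic facts on linear systems}\label{SecBasic}
From now on $X$ is a Mori dream space. This section collects the properties of $h$ which we need.

We write $H^0(D)\subset\F(X)$ for the Riemann-Roch space of $D$. The relation $\g\leq\g'$ means $\g'-\g\in\G^+$, and it implies $h(\g)\leq h(\g')$. For effective classes, $g\preceq g'$ means that $g\leq ng'$ for some $n$. A class is {\em mobile} if it is nonzero, effective and without fixed components. The letters $c$, $C$, $\eta$ denote positive constants which may change from line to line.

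\subsection{Monomial divisors and fixed parts}
Let $E_1,\dots,E_s$ be the prime components of the divisors of a finite set of homogeneous generators of the Cox ring. Every complete linear system is spanned by its {\em monomial} members $\sum k_lE_l$. Let $G$ be an effective divisor, with class $g$ and Iitaka dimension $\k(g)$. By Gordan's lemma the normal domain $S_G:=\bigoplus_{n\geq0}H^0(nG)$ is finitely generated, of dimension $\k(g)+1$, and $\bigoplus_{n\geq 0} H^0(D+nG)$ is a finite $S_G$-module for every $D$. Hence
\begin{equation}\label{EqGrowth}
h(ng)\geq c\,n^{\k(g)}\quad\text{and}\quad h(\g+ng)=O(n^{\k(g)})\quad\text{for every }\g\in\G\ .
\end{equation}

For $x$ in the effective cone of $\G\otimes\R$ put
\[ Q_x:=\Big\{k\in\R_{\geq0}^s:\sum k_lE_l=x\Big\}\ ,\qquad \sigma_l(x):=\min_{k\in Q_x}k_l\ ,\qquad \sigma:=(\sigma_1,\dots,\sigma_s)\ . \]
The effective cone is the support of a rational fan, whose cones we call {\em chambers}, such that the polytopes $Q_x$ satisfy $Q_{x+x'}=Q_x+Q_{x'}$ whenever $x,x'$ lie in one chamber (the secondary fan, \cite[\S14.4]{CLS}). The $\sigma_l$ are the asymptotic multiplicities of \cite{Na}. They are convex, homogeneous and rational piecewise linear, and every member of $|\g|$ contains $E_l$ at least $\sigma_l(\g)$ times. The nonzero rational points of the polyhedral cone $\{\sigma=0\}$ are those which have a mobile multiple. We denote the standard basis vectors by $\one_l$.

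\begin{lem}\label{Shift}
If $\sigma_l(x)>0$, then $Q_{x+tE_l}=Q_x+t\one_l$ for all $t\geq-\sigma_l(x)$.
\end{lem}

\begin{proof}
This is clear for $t\leq 0$. The convex function $t\mapsto\sigma_l(x+tE_l)$ therefore has slope $1$ on $[-\sigma_l(x),0]$. Its slope never exceeds $1$, so it is $1$ throughout. For $t>0$ we can now apply the first case to $x+tE_l$.
\end{proof}

Put $J(\g):=\{l:\sigma_l(\g)>0\}$ and $\G^\circ:=\{\g\in\G^+:\sigma_l(\g)\leq1\text{ for all }l\}$. By Lemma \ref{Shift}, every $\g\in\G^+$ is uniquely of the form $\g^\circ+\sum_{l\in J(\g^\circ)}k_lE_l$ with $\g^\circ\in\G^\circ$ and $k_l\in\N$, and $h(\g)=h(\g^\circ)$. We call $\g^\circ$ the {\em reduction} of $\g$. Thus
\begin{equation}\label{EqRed}
\Theta(T)=\sum_{\g\in\G^\circ}w_\g(T)\,q^{h(\g)}T^{\deg\g}\ ,\qquad w_\g(T):=\prod_{l\in J(\g)}(1-T^{\deg E_l})^{-1}\ .
\end{equation}
The weights $w_\g$ have the common denominator $\Delta(T):=\prod_{l=1}^s(1-T^{\deg E_l})$.

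\subsection{Pencils}

\begin{lem}\label{Dich}
Let $g$ be mobile and $g'$ effective. If $g\not\preceq g'$, then $h(ng+n'g')\geq(n+1)h(n'g')$ for all $n,n'\in\N$. In particular $\k(g+g')>\k(g')$.
\end{lem}

\begin{proof}
Take effective divisors $G,G'$ in the two classes, and let $K'$ be the field generated by all the $H^0(n'G')$. If some $\varphi\in H^0(G)$ is transcendental over $K'$, the subspaces $\varphi^iH^0(n'G')$, $0\leq i\leq n$, of $H^0(nG+n'G')$ are independent and we are done.

Otherwise each $\varphi$ in a basis of $H^0(G)$ satisfies a polynomial equation with coefficients in some $H^0(n'G')$. If $u_0$ is the leading coefficient, comparing valuations shows that $u_0\varphi\in H^0(n'G')$. Multiplying these leading coefficients we find $u\neq0$ and $N$ with $uH^0(G)\subset H^0(NG')$. Since $|G|$ has no fixed component, $\operatorname{div}(u)+NG'\geq G$, i.e., $g\preceq g'$.
\end{proof}

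A {\em pencil} is a mobile class $f$ with $\k(f)=1$. If $g\preceq f$ is mobile, the ratios of sections of $g$ and of $f$ lie in the function field of one curve, so $g$ and $f$ are pull-backs of divisors on that curve. Since its Jacobian has finitely many $\F$-points, $g$ and $f$ are proportional. Hence pencils span extremal rays of $\{\sigma=0\}$, and there are finitely many such rays (possibly none). On each of them we choose a class $f_j$ which contains the polar divisor $F_j$ of a function $\varphi_j$. Taking powers of the $\varphi_j$, we arrange that all $f_j$ have the same degree $e$ (if there are no pencils, $e:=1$). We may always multiply all $f_j$ by the same positive integer. Put
\[ \delta_j(\g):=h(\g)-2h(\g-f_j)+h(\g-2f_j)\ . \]

\begin{lem}\label{Koszul}
If $D$ has class $\g$, then
\[ \delta_j(\g)=\dim H^0(D)\big/\big(H^0(D-F_j)+\varphi_jH^0(D-F_j)\big)\geq0\ . \]
If $f_j\preceq g$, then $\delta_j(\g+ng)=O(n^{\k(g)-2})$.
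\end{lem}

\begin{proof}
The intersection of the two subspaces is $\varphi_jH^0(D-2F_j)$, which gives the formula. If $f_j\preceq g$, then $\varphi_j$ lies in the fraction field of $S_G$. Consider the ideal $\mathfrak a:=\{u\in S_G:\varphi_ju\in S_G\}=\bigoplus_nH^0(nG-F_j)$. At a prime of height one either $\varphi_j$ or $\varphi_j^{-1}$ is integral, so $\mathfrak a+\varphi_j\mathfrak a$ has height at least $2$. This ideal kills the finite $S_G$-module formed by the above quotients for the divisors $D+nG$. Hence that module has dimension at most $\k(g)-1$.
\end{proof}

For $\g\in\G^+$ the function $t\mapsto h(\g+tf_j)$ on $\Z$ is therefore convex. It is $O(t)$ by \eqref{EqGrowth}, so there are integers $m_j(\g)\geq1$ and $\chi_j(\g)\leq h(\g)$ with
\[ h(\g+tf_j)=\chi_j(\g)+t\,m_j(\g)\qquad\text{for }t\gg0\ . \]
The slope $m_j$ is nondecreasing for $\leq$. For mobile $g$, Lemma \ref{Dich} gives
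\begin{equation}\label{EqSlope}
m_j(ng)>n\ \text{ if }g\not\preceq f_j\ ,\qquad m_j(ng)\geq h(ng)\ \text{ if }f_j\not\preceq g\ .
\end{equation}

\subsection{Cells}
A subset of $\G$ is {\em semilinear} if it is definable in Presburger arithmetic. Such a set is a finite disjoint union of sets $\g_0+\N g_1+\dots+\N g_r$ with linearly independent $g_i$ (see \cite{ES}). A function is {\em piecewise polynomial} if it is polynomial on each part of a finite semilinear partition. By \cite[Theorem 1.10]{Wo}, the number of solutions of a Presburger formula, when finite, is piecewise polynomial in the parameters.

\begin{lem}\label{Presb}
The functions $h$, $m_j$ and $\chi_j$ are piecewise polynomial, and the support of $\delta_j$ is semilinear.
\end{lem}

\begin{proof}
Fix a monomial order on $\N^s$. Call $k$ redundant if $\sum k_lE_l$ lies in the span of the smaller monomial members of its linear system. The redundant vectors form an ideal of $\N^s$, which is finitely generated, and $h(\g)$ counts the other vectors of class $\g$. The same holds for $\delta_j$ if we add to the span all members containing $F_j$ or $F_j+\operatorname{div}(\varphi_j)$. Finally, the least $t\geq0$ from which $h(\g+tf_j)$ is affine is a definable function of $\g$, and this gives the claim for $m_j$ and $\chi_j$.
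\end{proof}

\begin{defin}
A {\em cell} is a set $\calc=\g_0+\N g_1+\dots+\N g_r\subset\G^\circ$ such that:
\begin{enumerate}
\item the $g_i$ are linearly independent and lie in one chamber, and the vertices of $Q_{g_i}$ are integral vectors of class $g_i$;
\item $J$ is constant on $\calc$, and $h$, $m_j$ are polynomials in the coordinates $n=(n_1,\dots,n_r)$.
\end{enumerate}
\end{defin}

Since $\sigma$ is bounded on $\calc$, we have $\sigma(g_i)=0$, so the generators $g_i$ are mobile. Every semilinear subset of $\G^\circ$ is a finite disjoint union of cells. At the cost of more cells, we can replace generators by multiples, and require the cone of each cell to lie in a cone of a given rational fan.

\begin{prop}\label{Concave}
On a cell $\calc$ the polynomial $h$ has degree $k:=\k(g_1+\dots+g_r)$. Let $V$ be its leading form and assume $k\geq2$. Then $\psi:=V^{1/k}$ is concave on $\R_{\geq0}^r$, and
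\[ \psi(x+x')>\psi(x)+\psi(x') \]
whenever $x,x'$ are not proportional and $V(x)>0$. If $k=2$, then $V$ is nondegenerate of signature $(1,r-1)$.
\end{prop}

\begin{proof}
Choose divisors $D_0$, $G_i$ in the classes $\g_0$, $g_i$. The systems $|G_i|$ define a rational map from $X$ to a product of projective spaces. Let $Y$ be the closure of its image, with hyperplane bundles $L_i$. The pairs consisting of a vertex of $Q_{g_i}$ and the vector $\one_i$ generate the cone $\{(k',n)\geq0:k'\in Q_{\sum n_ig_i}\}$, because the $g_i$ lie in one chamber. Hence $\bigoplus_nH^0(D_0+\sum n_iG_i)$ is a finite, nonzero, torsion-free module over the multihomogeneous coordinate ring of $Y$. It follows that $V$ is a positive multiple of the intersection number $(\sum n_iL_i)^{\dim Y}$, and $\dim Y=k$ by \eqref{EqGrowth}. Concavity is the Khovanskii-Teissier inequality (\cite[\S1.6]{La}).

Identify $x\in\R^r$ with $\sum x_iL_i$. We claim that, if $z$ has positive coordinates, then
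\begin{equation}\label{EqHodge}
u\cdot z^{k-1}=u^2\cdot z^{k-2}=0\quad\Longrightarrow\quad u=0\qquad(u\in\R^r)\ .
\end{equation}
We use an induction familiar from the theory of Lorentzian polynomials (compare \cite{MNY}). Suppose that $u\cdot L_{i_1}\cdots L_{i_j}\cdot z^{k-1-j}=0$ for all indices, where $0\leq j\leq k-2$. Consider the forms $b(x,x'):=x\cdot x'\cdot L_{i_1}\cdots L_{i_j}\cdot z^{k-2-j}$. If $b(z,z)=0$, then $b=0$. Otherwise $b$ is negative semidefinite on $z^\perp$ by the Hodge index theorem. So all $b(u,u)$ are $\leq0$, while a positive combination of them is $u^2\cdot z^{k-2}=0$. Thus $u$ is in the kernel of every $b$, which is the statement for $j+1$.

For $j=k-1$ we have obtained rational linear equations for $u$. If $u\neq0$ they have a nonzero integral solution $u'$. With $A:=\sum L_i$, which is ample, $u'\cdot A^{k-1}=u'^2\cdot A^{k-2}=0$. This forces $u'$ to lie in $\operatorname{Pic}^\tau_Y$, a group scheme of finite type (\cite[\S9.6]{Kl}). As $\F$ is finite, $u'$ is torsion. Pulling back to $X$ we find that $\sum u'_ig_i$ is torsion, a contradiction. This proves \eqref{EqHodge}, and with it the assertion for $k=2$.

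Finally suppose $\psi(x+x')=\psi(x)+\psi(x')$. Passing to a face of $\calc$, we may assume that $z:=x+x'$ has positive coordinates. By concavity $\psi$ is linear on the cone spanned by $x$ and $x'$, hence constant near $z$ along some direction $u\neq0$. This contradicts \eqref{EqHodge}.
\end{proof}

\section{$p$-adic continuation of the zeta function}\label{SecCont}
We now continue $\Theta$ by summing geometric series in the directions in which $h$ grows linearly, as in \cite[Section 4]{Ha}. We need to keep track of the terms which remain.

\subsection{Notation}
Let $v$ be the valuation of $\C_p$ with $v(q)=1$, and embed in $\C_p$ the real field generated by the rational powers of $q$. For an entire function $G=\sum c_dT^d$ and $R\in\R$ put $N_G(R):=\max_d(dR-v(c_d))$. This is additive in products, so it extends to meromorphic functions. We use the following standard facts:
\begin{itemize}
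\item $N_{G+G'}\leq\max(N_G,N_{G'})$, with equality where $N_G\neq N_{G'}$;
\item $N_G$ is piecewise linear, and the jump of its slope at $R$ is the number of zeros minus the number of poles on the circle $v(T)=-R$;
\item if $G$ has no pole on that circle, then $-v(G(z))\leq N_G(R)$ at each of its points $z$.
\end{itemize}

\subsection{Presentations}

\begin{defin}
A {\em presentation} is a partition of $\G^\circ$ into a semilinear set $\caln$ and half-lines $\g+\N f_j$, with $\g$ in a semilinear set $\calw_j$, such that:
\begin{enumerate}
\item on each half-line $J$ is constant and $h$ is affine;
\item the {\em base} $\calb:=\caln\cup\bigcup_j\calw_j$ contains no set $\g+\N f$ with $f$ a pencil.
\end{enumerate}
\end{defin}

Presentations exist. Indeed, cut $\G^\circ$ into cells having at most one pencil among their generators; after taking multiples, this pencil is some $f_j$. Let $\caln$ be the union of the cells without pencil, and $\calw_j$ the union of the faces opposite to $f_j$. Condition (2) holds because pencils are extremal. We call this a {\em cellular} presentation.

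For any presentation, \eqref{EqRed} becomes
\begin{equation}\label{EqPres}
\Theta(T)=\sum_{\g\in\caln}w_\g(T)\,q^{h(\g)}T^{\deg\g}+\sum_j\sum_{\g\in\calw_j}\frac{w_\g(T)\,q^{h(\g)}T^{\deg\g}}{1-q^{m_j(\g)}T^e}\ .
\end{equation}
The summand indexed by $\g$ has $N(R)\leq R\deg\g-h(\g)$. From now on
\[ \k:=\min\{\k(g):g\text{ mobile},\ \k(g)\geq2\}\ . \]
The generators of a cell in $\calb$ are not pencils, so \eqref{EqGrowth} gives $h\geq c\deg^\k$ on $\calb$. Thus \eqref{EqPres} converges on every circle. With $\Pi(T):=\prod_{m\geq1}(1-q^mT^e)$ we obtain

\begin{prop}\label{Entire}
The function $\Pi\Delta\Theta$ is entire.
\end{prop}

A cell with at least one generator is {\em pure} if $\k(g_i)=\k$ and $g_i\preceq g_l$ for all $i,l$. Its leading form $V$ has degree $\k$ and is positive on $\R^r_{\geq0}-\{0\}$.

\begin{lem}\label{Split}
For any $B>0$, every cell in $\calb$ is a finite disjoint union of pure cells and of cells on which $h\geq B\deg^\k-\,C$. On a pure cell in $\calw_j$, either $f_j\preceq g_1$ and $m_j$ has degree at most $\k-1$, or $f_j\not\preceq g_1$ and $m_j\geq c\deg^\k$.
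\end{lem}

\begin{proof}
Suppose the cell is not pure, and let $n_i$ be the largest coordinate of one of its points. By Lemma \ref{Dich}, either $\k(g_i)>\k$ or $g_l\not\preceq g_i$ for some $l$. Accordingly $h\geq c\,n_i^{\k+1}$ or $h\geq c\,n_ln_i^\k$. So $h\geq B\deg^\k$ once all coordinates are large. The other points form finitely many cells with fewer generators, and we conclude by induction. In the last assertion, if $f_j\preceq g_1$ then $|n|\,m_j(\g)\leq h(\g+|n|f_j)=O(|n|^\k)$, where $|n|=\sum n_i$. Otherwise \eqref{EqSlope} applies.
\end{proof}

The next two sections are devoted to the following statement.

\begin{thm}\label{Jumps}
As $R\to\infty$, the jumps of the slope of $N_\Theta$ remain bounded and $N_\Theta(R)/R\to\infty$.
\end{thm}

\section{Zeros of the zeta function (I): $q$-difference equations}\label{SecI}
Here we prove Theorem \ref{Jumps} when $\k(f_i+f_j)=2$ for some $i\neq j$, so that $\k=2$. We approximate $\Theta$ by solutions of $q$-difference equations, and we use residues to show that $\Theta$ is larger than the error.

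\subsection{Holonomic series}
A series $G\in\Q((T))$ is {\em holonomic} if the $G(q^iT)$, $i\in\N$, span a finite-dimensional $\Q(T)$-space. Holonomic series form a $\Q(T)$-algebra which contains $\Pi$. The first lemma below is a $p$-adic counterpart of results in \cite{BH}, and the second is an instance of the theory of \cite{WZ}.

\begin{lem}\label{HolSlope}
If $G\neq0$ is entire and holonomic, then the slope of $N_G$ is $\rho R+O(1)$ for some constant $\rho$.
\end{lem}

\begin{proof}
Let $\sum_{i=0}^Ia_i(T)G(q^iT)=0$ be a nontrivial equation. The maximum of the numbers $N_{a_i}(R)+N_G(R-i)$ is attained twice. Hence $N_G$ has mean slope $\rho(R)R+O(1)$ on a subinterval of $[R-I,R]$, where $\rho(R)$ is one of the finitely many numbers $(\deg a_{i'}-\deg a_i)/(i'-i)$. Since $N_G$ is convex, the sequence $\rho(nI)$ is eventually nondecreasing, hence eventually constant. Convexity then gives the claim.
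\end{proof}

\begin{lem}\label{HolCell}
If $h$ has degree at most $2$ on a cell $\calc$, then $\sum_{\g\in\calc}q^{h(\g)}T^{\deg\g}$ is holonomic.
\end{lem}

\begin{proof}
We show by induction on $r$ that all the series $G_k:=\sum_{\g\in\calc}q^{h(\g)+k\cdot n}T^{\deg\g}$, $k\in\Z^r$, are holonomic. They are rational if $h$ has degree at most $1$. Otherwise the Hessian $A$ of $h$ is an integral matrix, and it is nonsingular by Proposition \ref{Concave}. Separating the face $n_i=0$ we see that, modulo holonomic series, $G_k$ is a nonzero monomial times $G_{k+A\one_i}$. So the $G_k$ span a finite-dimensional $\Q(T)$-space modulo holonomic series. This space is stable under $T\mapsto qT$. Thus a nonzero $q$-difference operator sends $G_k$ to a holonomic series, and $G_k$ is holonomic.
\end{proof}

By \eqref{EqZ} and \eqref{EqRed} we deduce

\begin{cor}\label{Surfaces}
If $\dim X=2$, then $Z$ is holonomic.
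\end{cor}

\subsection{Residues}
Fix a cellular presentation. The cells which we use in $\calw_j$ are obtained by subdividing the faces opposite to $f_j$. For such a cell $\calc$, the sets $\calc+tf_j$ ($t\in\N$) and $\calc+\N f_j$ are cells too.

\begin{lem}\label{Residues}
If $\k(f_1+f_2)=2$, then $\limsup_{R\to\infty}N_\Theta(R)/R^2>0$.
\end{lem}

\begin{proof}
For $\g\in\calw_j$ put $m(\g):=m_j(\g)$ and $W(\g):=h(\g)-m(\g)\deg(\g)/e$. By \eqref{EqSlope} we have $m\geq c\deg$ on $\calw:=\bigcup_j\calw_j$. The value of $(1-q^mT^e)\Theta$ at $T=q^{-m/e}$ is therefore the finite sum
\[ \rho_m=\sum_{\g\in\calw,\ m(\g)=m}w_\g(q^{-m/e})\,q^{W(\g)}\ , \]
and $N_\Theta(m/e)\geq-v(\rho_m)$. Let $b>-\infty$ be the lower limit of $W/m^2$ on $\calw$. We show that $b<0$ and that $v(\rho_m)=bm^2+O(m)$ for infinitely many $m$.

The half-line $nf_2+\N f_1$ lies in $\G^\circ$ and ends in a cell with generator $f_1$. So $\g_n:=nf_2+t_nf_1\in\calw_1$ for some $t_n$, and $t_n=O(n)$ by semilinearity. Then $n\,m(\g_n)\leq h(\g_n+nf_1)=O(n^2)$, while $m(\g_n)>n$ by \eqref{EqSlope}. Moreover $W(\g_n)=\chi_1(nf_2)-n\,m(\g_n)$, and $\chi_1(nf_2)\leq h(nf_2)=O(n)$. Hence $b<0$.

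A class with $W\leq bm^2/2$ has $m=O(\deg)$ and $h=O(\deg^2)$. Apply Lemma \ref{Split} with $B$ large. All but finitely many such classes lie in pure cells $\calc\subset\calw_j$ with $f_j\preceq g_1$. On such a cell $m$ is affine, and its linear part $M$ has positive coefficients. The leading form of $h$ on $\calc+\N f_j$ is $V(n)+tM(n)$. By Proposition \ref{Concave} it is nondegenerate with one positive square, so $V$ is negative definite on $\ker M$. The quadratic part $W_2$ of $W$ agrees with $V$ on $\ker M$. Therefore $W_2$ is strictly concave on the simplex $M=1$, where it is $\geq b$, and it can take the value $b$ only at vertices.

After a barycentric subdivision each cell has at most one such vertex, which we take to be that of $g_1$. By the definition of $b$ some cell has one. Outside these cells $W\geq(b+\eta)m^2-C$. Inside them we use the coordinates $m$ and $n':=(n_2,\dots,n_r)$, and write
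\[ W=bm^2+\lambda(n')\,m+Q(n')\ . \]
Here $\lambda$ is affine and $Q$ has negative definite quadratic part. Concavity gives $W\geq bm^2+(c|n'|-C)m$, so that $\lambda(n')\geq c|n'|-C$.

Let $m\to\infty$ in a residue class modulo a common multiple of the numbers $M(\one_1)$. Each $n'$ then occurs for all large $m$ or for none, and we choose a class in which some $n'$ occurs. With $u=q^m$, the last inequalities show that $q^{-bm^2}\rho_m$ has the $p$-adic asymptotic expansion
\[ \Psi(u)=\sum_{\calc}w_\calc(u^{-1/e})\sum_{n'}q^{Q(n')}u^{\lambda(n')}\ , \]
a Laurent series in a root of $u$ with real algebraic coefficients. Over the complex numbers the inner sums converge for all $u\neq0$, since $q>1$ and $Q$ is negative definite. So $\Psi$ is the expansion of a meromorphic function of that root of $u$, and this function is positive for real $u>1$. Hence $\Psi\neq0$, and its first nonzero term gives $v(\rho_m)=bm^2+O(m)$.
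\end{proof}

\begin{proof}[Proof of Theorem \ref{Jumps} when $\k(f_1+f_2)=2$]
Apply Lemma \ref{Split} with a large integer $B$. Let $\Theta_B$ be the contribution of the pure cells to \eqref{EqPres}, with one change: on a cell in $\calw_j$ with $f_j\not\preceq g_1$, we truncate the geometric series $(1-q^{m_j}T^e)^{-1}$ after $t$ terms, where $tm_j\geq B\deg^2$ on the cell. Then $N_{\Theta-\Theta_B}(R)\leq R^2/(4B)+C$. For large $B$, Lemma \ref{Residues} gives $\limsup N_{\Theta_B}(R)/R^2>1/(4B)$.

The function $\Pi\Delta\Theta_B$ is entire, and it is holonomic by Lemma \ref{HolCell}. Lemma \ref{HolSlope}, applied to it and to $\Pi$, shows that $N_{\Theta_B}$ has slope $\rho R+O(1)$. Necessarily $\rho/2>1/(4B)$, so $N_\Theta=N_{\Theta_B}$ for all large $R$.
\end{proof}

\section{Zeros of the zeta function (II): dominant progressions}\label{SecII}
In this section $\k(f_i+f_j)>2$ for all $i\neq j$; this includes the case of no pencils. Multiplying the $f_j$, we assume that each $H^0(F_i+F_j)$, $i\neq j$, generates a field of transcendence degree greater than $2$. A cellular presentation may cut a half-line where $h$ is still affine, and such cuts do cause complete cancellation. We therefore begin with a better choice.

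\subsection{A presentation with long half-lines}
Define the semilinear sets
\[ \call_j:=\{\g\in\G^+:\ \sigma(\g+f_j)=\sigma(\g)\ \text{ and }\ \delta_j(\g+tf_j)=0\text{ for all }t\in\N\}\ . \]
Each $\sigma_l(\g+tf_j)$ is convex, nonincreasing and eventually constant in $t$. Hence $\call_j+f_j\subset\call_j$, the function $\sigma$ is constant on the half-lines of $\call_j$, and every half-line $\g+\N f_j$ in $\G^+$ eventually enters $\call_j$.

\begin{lem}\label{Lines}
The $\call_j$ are pairwise disjoint. One has $\g\in\call_j$ if and only if $\g^\circ\in\call_j$, and then $h(\g+tf_j)=h(\g^\circ+tf_j)$ for all $t\in\Z$.
\end{lem}

\begin{proof}
Suppose that the class of $D$ lies in $\call_i\cap\call_j$ with $i\neq j$. By Lemma \ref{Koszul},
\[ 0\neq H^0(D+F_j)=\langle1,\varphi_j\rangle\,\langle1,\varphi_i\rangle\,H^0(D-F_i)\ . \]
So multiplication by $H^0(F_i+F_j)$ preserves the $\F(\varphi_i,\varphi_j)$-span of $H^0(D-F_i)$, which is nonzero and finite-dimensional. Then $H^0(F_i+F_j)$ is algebraic over $\F(\varphi_i,\varphi_j)$, contrary to our assumption.

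Now let $\sigma_l(\g)>0$. By Lemma \ref{Shift} the condition on $\sigma$ holds for $\g$ if and only if it holds for $\g+E_l$. When it does, $E_l$ is contained in every member of $|\g+E_l+tf_j|$ for $t\geq0$, and then also for $t<0$ because $f_j$ is mobile. Thus $h(\g+E_l+tf_j)=h(\g+tf_j)$ for all $t$, and the lemma follows.
\end{proof}

We use the presentation
\[ \caln:=\G^\circ-\bigcup_j\call_j\ ,\qquad \calw_j:=\{\g\in\G^\circ\cap\call_j:\g-f_j\notin\call_j\}\ . \]
For $\g\in\G^+$, Lemma \ref{Lines} shows that $\g^\circ\in\calb$ if and only if $\g-f_j\notin\call_j$ for all $j$.

\subsection{Dominant progressions}
Let $a>0$ be the lower limit of $h/\deg^\k$ on $\calb$. It is finite. Indeed, let $g$ be mobile with $\k(g)=\k$. For $n$ in some arithmetic progression, $\calb$ contains $ng$ or a class $ng-t_nf_j$ with $t_n\geq0$ affine in $n$. On these classes the degree grows linearly and $h=O(n^\k)$.

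Apply Lemma \ref{Split} with $B>a$. On a pure cell $\psi\geq a^{1/\k}\deg$, and by Proposition \ref{Concave} equality is possible only on the rays of the generators. After a barycentric subdivision each cell has at most one generator with equality. If it has one, we number it $g_1$, and we call the cell {\em principal} and $g_1$ its {\em leading generator}. Principal cells exist by the definition of $a$. With $n':=(n_2,\dots,n_r)$, concavity gives
\begin{equation}\label{EqTail}
\begin{array}{ll}
(h/a)^{1/\k}\geq\deg+\,c|n'|-C&\text{on principal cells}\ ,\\[2pt]
h\geq(a+\eta)\deg^\k-\,C&\text{on the rest of }\calb\ .
\end{array}
\end{equation}
Taking multiples, we arrange that all leading generators have the same degree and that proportional ones are equal. We also make each leading generator $g$ so divisible that, along every set $\g+\N g\subset\G^+$, the functions $h$, $m_j$, $\chi_j$ are eventually polynomial and membership in $\call_j$ is eventually constant.

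\begin{defin}
A {\em dominant progression} is a coset $\xi=x+\Z g$, with $g$ a leading generator, along which
\[ h=a(d+\lambda)^\k+O(d^{\k-2})\qquad\text{as the degree }d\to\infty\ . \]
The rational number $\lambda=\lambda(\xi)$ is its {\em level}. We say that $\xi$ lies in a set if all its members of large degree do.
\end{defin}

By \eqref{EqTail}, the dominant progressions lying in $\calb$ are exactly those obtained by fixing $n'$ in a principal cell, and their level is at least $c|n'|-C$. The reductions of the large members of any dominant $\xi$ belong to one dominant progression $\xi^\circ$. The difference $\lambda(\xi^\circ)-\lambda(\xi)\geq0$ is the degree of the divisor removed.

Let $\G_g$ be the group generated by the $E_l\preceq g$. Every $u\in\G_g$ satisfies $-Ng\leq u\leq Ng$ for some $N$. Hence $\xi+u$ is dominant if $\xi$ is, and the limit
\[ \mu_j(\xi):=\lim_{d\to\infty}\frac{m_j}{\k a\,d^{\k-1}}\in[0,\infty] \]
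along $\xi$ is unchanged when $\xi$ is replaced by $\xi+u$. If $f_j\preceq g$, Lemma \ref{Koszul} shows that
\begin{equation}\label{EqAffine}
t\longmapsto\lambda(\xi+tf_j)\ \text{ is affine on }\Z\text{, of slope }\leq\mu_j(\xi)-e\ ,
\end{equation}
with equality if some $\xi+tf_j$ lies in $\call_j$.

The inequalities \eqref{EqTail} make the classes far from the leading rays $p$-adically small. The next lemma will make them small in the real sense as well.

\begin{lem}\label{Gap}
Let a principal cell have base point $\g_0$ and leading generator $g$, and put $\Omega:=\g_0+\G_g$. There is a conical neighbourhood $U$ of $g$ with the following property. For every $\e>0$ there is $\eta>0$ such that, if $x\in\Omega\cap U$ has large degree and $\xi=x+\Z g$ satisfies $\lambda(\xi^\circ)\geq\e\deg x$, then
\[ h(x)\leq(a-\eta)\big(\deg x+\lambda(\xi)\big)^\k\ . \]
\end{lem}

\begin{proof}
Write $x=\g_0+Ng+u$, where $u\in\G_g$ is small compared with $N$. Adding to $u$ a comparably small multiple of $g$, we may assume that it is a sum of divisors $E_l\preceq g$. Since $\sigma(x)\leq\sigma(\g_0)+\sigma(u)$, the difference $x-x^\circ$ is a small element of $\G_g$. So $x^\circ\in\Omega$, and its direction is close to that of $g$.

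Cut $\Omega\cap\G^\circ$ into cells, using a fan which has $g$ as a ray. For small $U$ and large degree, $x^\circ$ lies in a cell whose first generator is a multiple of $g$. All generators of this cell are $\preceq g$, so $h$ has degree $\k$ on it. As $J$ is constant on the cell, $x^\circ\in\xi^\circ$. Let $n$ be the coordinates of $x^\circ$, and let $a^{1/\k}y$ be the linear form tangent to $\psi$ at $\one_1$. Expanding $h$ in the first coordinate we find
\[ y(n)=\deg x^\circ+\lambda(\xi^\circ)+O(1)=\deg x+\lambda(\xi)+O(1)\ . \]
The form $y$ agrees with the degree at $\one_1$, so the hypothesis keeps the direction of $n$ away from $\one_1$. By Proposition \ref{Concave}, $\psi<a^{1/\k}y$ off that ray. We conclude by compactness, since $h(x)=\psi(n)^\k+O(|n|^{\k-1})$.
\end{proof}

\subsection{Elementary series}
An {\em elementary series of level $\lambda$} is a series
\[ \sum_dq^{P(d)}T^d\qquad\text{or}\qquad\sum_d\frac{q^{P(d)}T^d}{1-q^{m(d)}T^e}\ . \]
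Here $d$ runs through an increasing arithmetic progression of integers, whose difference is the degree of the leading generators. The polynomials $P$ and $m$ take integer values on it, $m$ takes positive values, and
\[ P(d)=a(d+\lambda)^\k+O(d^{\k-2})\ ,\qquad m(d)=\k ae\,d^{\k-1}+O(d^{\k-2})\ . \]
Multiplication by $T$ lowers the level by $1$. Write $m(d)=\tilde m(d+\theta)$, where $\tilde m$ has no term of degree $\k-2$. If two such polynomials $m$ take infinitely many common values on their progressions, then they have the same $\tilde m$, and the large common values occur at equal values of $d+\theta$.

We also need a remark on {\em exponential polynomials} $\sum c_iq^{P_i(d)}$, with $c_i\in\Q$ and $P_i\in\Q[d]$. Grouping the $P_i$ modulo constants, one sees that such a sum either vanishes identically or is nonzero for large $d$. In the second case its valuation is $P_i(d)+O(1)$ for some $i$.

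For $R>0$ put
\[ \Lambda(R):=\max_{y\geq0}(Ry-ay^\k)\ ,\qquad y_R:=(R/\k a)^{1/(\k-1)}\ ,\qquad\omega:=y_R^{\k-2}\ . \]
The maximum is attained at $y_R=\Lambda'(R)$. Note that $\omega=o(R)$ and $R=o(\Lambda(R))$. By Taylor's formula,
\begin{equation}\label{EqTaylor}
Rd-P(d)\leq\Lambda(R)-\lambda R-c\,\omega\,(d-y_R)^2+C\omega\ ,
\end{equation}
and the left-hand side equals $\Lambda(R)-\lambda R+O(\omega)$ when $d=y_R+O(1)$.

\begin{lem}\label{Elem}
Let $\Phi$ be a finite $\Q$-linear combination of elementary series of level $\lambda$. If $\Phi$ is not a rational function, then $N_\Phi(R)=\Lambda(R)-\lambda R+O(\omega)$, and both one-sided slopes of $N_\Phi$ at $R$ are $y_R+O(1)$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{EqTaylor}. Suppose that at some $R$
\begin{equation}\label{EqLower}
N_\Phi(R)\geq\Lambda(R)-\lambda R-C\omega\ .
\end{equation}
By \eqref{EqTaylor}, near $R$ we can then discard all summands except those with $d=y_R+O(1)$. Their sum is $T^{\lfloor y_R\rfloor}$ times a rational function of bounded degree. So the slopes at $R$ are $y_R+O(1)$, with a constant depending only on $C$ and $\Phi$.

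It is enough to prove \eqref{EqLower} for a sequence of radii with gaps $O(\omega)$. Indeed, between two consecutive ones $\Phi$ has $O(1)$ poles, so the slope of $N_\Phi$ drops by $O(1)$, while $y_R$ varies by $O(1)$. Hence \eqref{EqLower} holds for all large $R$ with a larger constant.

Group the series whose denominators coincide infinitely often. The identity $(1-x)^{-1}=1+x(1-x)^{-1}$, with $x=q^{m(d)}T^e$, shifts the exponents in a numerator by $e$, and it involves only series of level $\lambda$. So, up to a rational function, $\Phi$ is the sum of a series $\sum_du(d)T^d$ and of finitely many series
\[ \sum_d\frac{T^d\sum_{i=0}^{e-1}u_i(d)T^i}{1-q^{m(d)}T^e} \]
in which all denominators are distinct. On each progression $u$ and the $u_i$ are exponential polynomials, with exponents $P(d)$, resp. $P(d+i)$, for polynomials $P$ of level $\lambda$.

If some $u_i$ is nonzero, take $R=m(d)/e$, so that $y_R=d+O(1)$. The values of the numerator at the $e$ roots $z$ of $1-q^{m(d)}T^e$ have $-v\leq N_\Phi(R)$. By Fourier inversion so do the numbers $e\,u_i(d)z^{d+i}$, and this is \eqref{EqLower}. If all $u_i$ vanish, then $u$ is nonzero on some progression, and the coefficient $u(d)$ gives \eqref{EqLower} at $R=\k a\,d^{\k-1}$.
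\end{proof}

\subsection{The expansion of $\Theta$}
Let $\xi$ be a dominant progression lying in $\calb$, with direction $g$ and weight $w$. We attach to it the following {\em terms}; the sums run through the part of $\xi$ which is in its cell, or through a translate of that part.
\begin{itemize}
\item[(a)] If $\xi$ lies in $\caln$, or in $\calw_j$ with $f_j\not\preceq g$: the term $w\sum_{x\in\xi}q^{h(x)}T^{\deg x}$.
\item[(b)] If $\xi$ lies in $\calw_j$, $f_j\preceq g$ and $\mu_j(\xi)>e$: the terms $w\sum_{x\in\xi+tf_j}q^{h(x)}T^{\deg x}$, $t\geq0$.
\item[(c)] If $\xi$ lies in $\calw_j$, $f_j\preceq g$ and $\mu_j(\xi)<e$: the terms $-w\sum_{x\in\xi+tf_j}q^{\chi_j(x)}T^{\deg x}$, $t<0$.
\item[(d)] If $\xi$ lies in $\calw_j$, $f_j\preceq g$ and $\mu_j(\xi)=e$: the contribution of $\xi$ to \eqref{EqPres}.
\end{itemize}
Types (b) and (c) come from expanding $(1-q^{m_j}T^e)^{-1}$ in positive and in negative powers of $T$. By \eqref{EqAffine}, a term $\tau$ is $\pm w_\tau$ times an elementary series whose level $\lambda_\tau$ is that of the progression $\xi+tf_j$ which carries it (we put $t=0$ for types (a) and (d)). Since $\mu_j$ is constant on each principal cell,
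\begin{equation}\label{EqLevel}
\lambda_\tau\geq c(|n'|+|t|)-C\ .
\end{equation}

Multiply each term by $\Delta$ and expand the polynomial $\Delta w_\tau$. This produces elementary series with levels in $[\lambda_\tau-\deg\Delta,\lambda_\tau]$. Let $\Phi_\ell$ be the sum of all those of level $\ell$. Only finitely many have level below a given bound. For every $L$ there is $L'>L$ such that
\begin{equation}\label{EqExp}
N_{\Delta\Theta-\sum_{\ell\leq L}\Phi_\ell}(R)\leq\Lambda(R)-L'R\qquad\text{for large }R\ .
\end{equation}
Indeed, by \eqref{EqTail} this bound holds for the summands of \eqref{EqPres} outside finitely many dominant progressions. On each remaining progression we stop the geometric series after finitely many steps. For type (a) the remainder has exponents $h+m_j\geq(a+\eta)\deg^\k-\,C$. For types (b) and (c) its numerators have arbitrarily large level, and \eqref{EqTaylor} applies.

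The main point of this section is the following

\begin{prop}\label{NoCancel}
Some $\Phi_\ell$ is not a rational function.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Jumps}, assuming Proposition \ref{NoCancel}]
Let $\ell$ be the least level with $\Phi_\ell$ irrational. Rational functions have $N=O(R)$. So \eqref{EqExp} and Lemma \ref{Elem} give $N_{\Delta\Theta}=N_{\Phi_\ell}$ for large $R$, and this function has slopes $y_R+O(1)$.
\end{proof}

To prove the proposition we first match the negative terms with positive ones. Expanding $w_\tau$ as a power series translates a term by the divisors $\sum k_lE_l$, where $l$ runs through the indices occurring in $w_\tau$. We call these translates {\em entries}. Each entry is carried by a dominant progression, and by Lemma \ref{Lines} its exponents are still given by $h$ for types (a) and (b), and by $\chi_j$ for type (c). We call the former entries {\em positive} and the latter {\em negative}.

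\begin{lem}\label{Match}
Assume that there is no term of type {\rm (d)}.
\begin{enumerate}
\item A dominant progression carries at most one positive and at most one negative entry. If it carries a negative entry, then it carries a positive one.
\item Some dominant progression carries a positive entry, and either no negative entry or one with $\chi_j<h$ at all members of large degree.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi$ of direction $g$ put $S(\xi):=\{j:f_j\preceq g,\ \mu_j(\xi)<e\}$. We need several steps.

\smallskip\noindent(i) {\em The set $S(\xi)$ has at most one element.} Suppose that $i,j\in S(\xi)$ are distinct, and let $\xi':=\xi+N(f_i+f_j)$. By \eqref{EqAffine}, $L:=\lambda(\xi')+1$ tends to $-\infty$ with $N$. Let $x\in\xi'$ have large degree $d$, and suppose $x\notin\call_j$. If $\beta=x+tf_j$ is the first point of $\call_j$ on its half-line, then
\[ h(\beta)\leq h(x)+t\,m_j(x)\leq a(d+L)^\k+\k aet\,(d+L)^{\k-1}\leq a(\deg\beta+L)^\k\ . \]
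On the other hand $\beta^\circ\in\calb$, and $\sigma(\beta)$ is bounded in terms of $\xi$ alone. So \eqref{EqTail} gives $L\geq-C$. For large $N$ the progression $\xi'$ therefore lies in $\call_j$, and likewise in $\call_i$. This contradicts Lemma \ref{Lines}.

\smallskip\noindent(ii) {\em If $\xi$ lies in no $\call_j$ with $j\in S(\xi)$, then it carries a positive entry.} By Lemma \ref{Lines} we may assume $\xi=\xi^\circ$. If $\xi$ lies in $\caln$ it carries a term of type (a). Otherwise it lies in some $\call_j$ with $j\notin S(\xi)$. Write a member $x$ of large degree $d$ as $\beta+tf_j$, with $\beta\in\calw_j$. By \eqref{EqTail},
\[ a(d-et)^\k\leq h(\beta)+O(d^{\k-1})=ad^\k-t\,m_j(x)+O(d^{\k-1})\ . \]
If $f_j\not\preceq g$, then $m_j(x)\geq c\,d^\k$ by \eqref{EqSlope}. So $t=0$, and $\xi$ carries a term of type (a). If $f_j\preceq g$, then $\mu_j(\xi)\geq e$, and the strict convexity of the $\k$-th power gives $t=o(d)$. By semilinearity $t$ is bounded, hence eventually constant. Then $\xi-tf_j$ is a dominant progression lying in $\calw_j$. Since type (d) is excluded, $\xi$ carries a term of type (b).

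\smallskip\noindent(iii) {\em Proof of} (1). A positive entry on $\xi$ comes from the term carried by $\xi^\circ$, so it is unique. A negative entry of index $j$ requires $j\in S(\xi)$. It comes from the reduction of the first progression $\xi+tf_j$ lying in $\call_j$, and here $t>0$. By (i) it is unique. Since $\xi$ does not lie in $\call_j$, (ii) provides a positive entry.

\smallskip\noindent(iv) {\em Proof of} (2). Let $\xi$ lie in $\calb$. If $S(\xi)$ is empty, $\xi$ has the required property. Let $S(\xi)=\{j\}$. It suffices to find $t\in\Z$ with $\chi_j<h$ along $\xi+tf_j$, since that progression does not lie in $\call_j$ and (ii) applies.

Suppose that there is no such $t$. For any fixed $t>0$ and large $x\in\xi$, the function $h$ is then affine on $x-(t+2)f_j+\N f_j$. By Lemma \ref{Koszul}, $|x-tf_j|$ and $|x|$ have the same fixed part. This fixed part is bounded along $\xi$, because $g$ is mobile. So $\sigma_l(x-tf_j)\leq C$ with $C$ independent of $t$, and convexity gives
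\[ 0\leq\sigma_l(x-f_j)-\sigma_l(x)\leq C/t\ . \]
The values of $\sigma_l$ on $\G^+$ have bounded denominators. Taking $t$ large we get $\sigma(x-f_j)=\sigma(x)$, so $x-f_j\in\call_j$. This contradicts $x\in\calb$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NoCancel}]
Suppose that all $\Phi_\ell$ are rational. We let a rational number $y$ tend to infinity in a suitable arithmetic progression. In each of the two cases below we shall select some of the terms $\tau$, and attach to them classes $x_\tau$ and rational numbers $H_\tau$, depending on $y$, such that
\begin{equation}\label{EqFormal}
\sum_\tau\pm\,\Delta(z)\,w_\tau(z)\,z^{-\lambda_\tau}q^{H_\tau}=0
\end{equation}
as a formal series in descending powers of $z$ with real coefficients (the sign is that of $\tau$). Fix a small $\e>0$, and call $\tau$ {\em retained} if $\lambda_\tau\leq\e y$. For retained $\tau$ the class $x_\tau$ will lie in the set $\Omega\cap U$ of Lemma \ref{Gap}, its progression will have level $\lambda_\tau$, and we shall have, uniformly,
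\begin{equation}\label{EqPoint}
\deg x_\tau+\lambda_\tau=y+O(1)\ ,\qquad H_\tau\leq h(x_\tau)+O(y^{\k-1})\ .
\end{equation}

Granting this, consider the retained part of \eqref{EqFormal}. Its coefficient of $z^{-\ell}$ vanishes for $\ell\leq\e y-\deg\Delta$. The other coefficients involve only terms with $\lambda_\tau>\e y-\deg\Delta$, to which Lemma \ref{Gap} applies. By \eqref{EqLevel} the number of retained terms is at most a power of $y$. Setting $z=1/2$ we obtain the real estimate
\begin{equation}\label{EqSmall}
\Sigma(y):=\sum_{\tau\ \text{retained}}\pm\,w_\tau(\tfrac12)\,2^{\lambda_\tau}q^{H_\tau}=O\big(q^{(a-\eta)y^\k}\big)\ .
\end{equation}
We shall contradict it by showing that $\Sigma(y)\geq q^{ay^\k-O(y^{\k-1})}$.

\smallskip\noindent{\bf Case 1:} {\em there is a term $\tau_0$ of type} (d). Let $\tilde m$ be the normalized polynomial of its denominator. Select the terms $\tau$ of type (d) with $m_j=\tilde m(d+\theta_\tau)$ whose progression has a member $x$ of degree $y-\theta_\tau$. We choose the progression of $y$ so that $\tau_0$ is selected. If $P_\tau$ is the polynomial which gives $h$ along the progression of $\tau$, put
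\[ H_\tau:=P_\tau(y-\theta_\tau)+\tilde m(y)\,\frac{\theta_\tau-\lambda_\tau}{e}\ ,\qquad x_\tau:=x+\Big\lfloor\frac{\theta_\tau-\lambda_\tau}{e}\Big\rfloor f_j\ . \]
Let $z_0:=q^{-\tilde m(y)/e}$. For fixed $\ell$ and large $y$, the value of $(1-q^{\tilde m(y)}T^e)\Phi_\ell$ at $z_0$ is $z_0^{y-\ell}$ times the coefficient of $z^{-\ell}$ in \eqref{EqFormal}. This value is zero, because $\Phi_\ell$ is rational. The coefficient is an exponential polynomial in $y$, so it vanishes for every $y$ in our progression. This proves \eqref{EqFormal}.

By Lemma \ref{Split}, $\theta_\tau$ is an affine function of $n'$. For retained $\tau$, \eqref{EqLevel} thus shows that $|n'|$ and $|\theta_\tau|$ are $O(\e y)$. So $x$ belongs to its cell, and $x_\tau\in\Omega\cap U$. The level of $x_\tau+\Z g$ is $\lambda_\tau$ by \eqref{EqAffine}, and \eqref{EqPoint} follows from $H_\tau\leq\chi_j(x_\tau)+\tilde m(y)$. All summands of $\Sigma(y)$ are positive, and that of $\tau_0$ is $q^{ay^\k+O(y^{\k-1})}$. This contradicts \eqref{EqSmall}.

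\smallskip\noindent{\bf Case 2:} {\em there is no term of type} (d). Select the terms whose progression has a member $x_\tau$ of degree $y-\lambda_\tau$. Let $H_\tau$ be the value at $y-\lambda_\tau$ of the polynomial exponent of $\tau$. The series $\Phi_\ell$ has no nonzero poles and is rational, so it is a Laurent polynomial. The exponential polynomials which give its large coefficients therefore vanish identically. Evaluating them at $d=y-\ell$ gives \eqref{EqFormal}. For retained $\tau$, \eqref{EqLevel} shows that $x_\tau$ lies in the range of summation of $\tau$ and in $\Omega\cap U$. So $H_\tau$ is $h(x_\tau)$ or $\chi_j(x_\tau)$, and \eqref{EqPoint} holds.

Expand the numbers $w_\tau(\frac12)$ in $\Sigma(y)$ as convergent series. This writes $\Sigma(y)$ as a sum over the entries of the retained terms. Let $x$ be the member of degree $y-\lambda(\xi)$ of a progression $\xi$. A positive entry on $\xi$ contributes $2^{\lambda(\xi)}q^{h(x)}$, and a negative entry contributes $-2^{\lambda(\xi)}q^{\chi_j(x)}$.

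By Lemma \ref{Match}(1) every negative entry has its own positive partner. If the partner is retained, the pair contributes a nonnegative amount, because $\chi_j\leq h$. If the partner is not retained, then $\lambda(\xi^\circ)>\e y$. Now $\xi^\circ$ is also the reduction of the progression which carries the negative term $\tau$ itself, since $\sigma$ can only increase when $f_j$ is subtracted. So Lemma \ref{Gap} applies to $x_\tau$, and these entries contribute $O(q^{(a-\eta)y^\k})$ in total.

Finally take $\xi$ as in Lemma \ref{Match}(2), and let $y-\lambda(\xi)$ run through the degrees of its members. For large $y$ its entries are retained, and they contribute at least $2^{\lambda(\xi)}q^{h(x)-1}=q^{ay^\k+O(y^{\k-1})}$. Again this contradicts \eqref{EqSmall}.
\end{proof}

\section{The Riemann hypothesis and an application to prime divisors}\label{SecAppl}
It remains to pass from $\Theta$ to $Z$.

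\begin{proof}[Proof of Theorem \ref{Main}]
The $E_l$ generate $\G^+$, so the rational series in \eqref{EqZ} has denominator $\Delta$. By Proposition \ref{Entire}, $G:=\Pi\Delta Z\in1+T\Z[[T]]$ is entire. Hence the poles of $Z$ off the unit circle are simple, and there are at most $e$ of them on each circle.

By Theorem \ref{Jumps}, $N_Z=N_\Theta$ for large $R$, and the jumps of its slope are bounded. So the number of zeros of $G$ on a circle is bounded, and the same holds for $Z$. By the Weierstrass preparation theorem, the zeros of $G$ on a circle are the roots of a polynomial over $\Q_p$ of bounded degree. Thus all zeros and poles of $Z$ have bounded degree over $\Q_p$. Since $\Q_p$ has only finitely many extensions of a given degree, they generate a finite extension.
\end{proof}

Taking the logarithmic derivative of the Weierstrass factorization of $Z$, we obtain a $p$-adic explicit formula.

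\begin{cor}
Let $\pi_d$ be the number of prime divisors of degree $d$ on a Mori dream space. There are a finite extension $\mathbb K$ of $\Q_p$ and sequences $\alpha_i$, $\beta_i$ in $\mathbb K^*$, finite or tending to $0$, such that
\[ \sum_{k\mid d}k\,\pi_k=\sum_i\beta_i^d-\sum_i\alpha_i^d\qquad\text{for all }d\geq1\ . \]
The number of $\alpha_i$ and $\beta_i$ with any given valuation is bounded.
\end{cor}

\end{document}
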